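\documentclass{amsproc}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\P{{\mathbb P}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\cO{{\mathcal O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Nef diagonals and holomorphic forms]{Calabi--Yau threefolds and varieties of general type with nef diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{14C25, 14C30, 14J29, 14J32.}
\keywords{Nef diagonal, Calabi--Yau threefold, Ball quotient, Correspondences}

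\begin{abstract}
We give a Hodge-theoretic criterion for the diagonal of a smooth projective variety to be nef. It shows that a very general Calabi--Yau threefold of Picard number one has nef diagonal exactly when its Euler number is non-negative. In particular, there are Calabi--Yau threefolds with finite fundamental group and nef diagonal. We also prove that there is a surface of general type with $p_g>0$ and nef diagonal, and we obtain similar examples in every even dimension.
\end{abstract}

\maketitle

\section{Introduction}

Positivity of the tangent bundle leaves little freedom to a smooth projective variety $X$. By a theorem of J.-P. Demailly, T. Peternell and M. Schneider \cite{DPS}, if $T_X$ is nef, then a finite \'etale cover of $X$ is smoothly fibered in Fano manifolds over an abelian variety. F. Campana and T. Peternell \cite{CP} conjectured that the fibers are rational homogeneous, and a proof has recently been announced in \cite{Li}. In particular, a variety with nef tangent bundle and finite fundamental group is Fano.

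B. Lehmann and J. C. Ottem \cite{LO} introduced a numerical weakening of this condition, namely that the diagonal $\Delta_X$ be nef as a cycle on $X\times X$. It holds for fake projective spaces, whose cohomology is generated by an ample class. In the presence of holomorphic forms, however, the known results point towards nefness of $T_X$. A surface of Kodaira dimension zero with nef diagonal has nef tangent bundle \cite[Theorem~1.6]{LO}; thus the diagonal of a K3 surface is never nef. T. Suzuki and K. Watanabe \cite{SW} proved that a complete intersection with nef diagonal is an elliptic curve or is cut out by at most two quadrics. This excludes all Calabi--Yau complete intersections of dimension at least two and all complete intersections of general type. These works leave open whether a Calabi--Yau manifold with finite fundamental group, or a surface of general type with $p_g>0$, can have nef diagonal (compare the questions at the end of \cite{LO}).

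We show that both can.

\begin{theorem}[Theorem~\ref{thm:three}, Corollary~\ref{cor:braun}, Theorem~\ref{thm:gt}]\label{MT}
The following hold over $\C$.
\begin{enumerate}
\item Let $X$ be a smooth projective threefold with $b_2(X)=1$ which is not Fano. Then a very general small deformation of $X$ has nef diagonal if and only if $\deg c_3(X)\geq 0$.
\item There exist Calabi--Yau threefolds with finite fundamental group and nef diagonal.
\item There exists a surface $S$ of general type with $q(S)=0$ and $p_g(S)=1$ such that $S^m$ has nef diagonal for every $m\geq 1$.
\end{enumerate}
\end{theorem}

To the best of our knowledge, the threefolds in (2) are the first non-uniruled varieties with nef diagonal and finite fundamental group. The nefness of their diagonal cannot be proved by moving it: all effective cycles numerically equivalent to a multiple of $\Delta_X$ are supported on one fixed finite union of threefolds (Proposition~\ref{prop:rigid}).

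The main tool is the following criterion. For $X$ of dimension $n$, let $V(X)\subset H^n(X,\Q)$ be the space of classes which pull back to zero on every smooth projective variety of smaller dimension. Its complexification contains $H^{n,0}(X)$.

\begin{theorem}[Theorem~\ref{thm:weil}, Corollary~\ref{cor:crit}]\label{MT2}
Let $X$ be a smooth projective variety of dimension $n$ with an ample class $h$. Assume that $H^*(X,\Q)=\Q[h]\oplus V(X)$.
\begin{enumerate}
\item If $\dim V(X)\leq n+1$, then $\Delta_X$ is nef.
\item If $n$ is odd, then $\Delta_X$ is nef if and only if $\deg c_n(X)\geq 0$.
\end{enumerate}
\end{theorem}

The criterion comes from an estimate for the Lefschetz number of an irreducible correspondence, which for curves is the classical estimate of Castelnuovo and Weil. Its ingredients are standard. The Hodge--Riemann relations were used to bound effective cones in \cite{Voi} and \cite{DELV}, and to obstruct bigness of the diagonal in \cite[Theorem~1.1]{LO}. Bounding the action of a correspondence on cohomology by its degrees is familiar from complex dynamics (see \cite{Dinh}). The new point is that the Khovanskii--Teissier inequalities let all $n+1$ degrees of a correspondence compensate for its action on $V(X)$, and that this is exactly enough for the smallest Calabi--Yau threefolds and ball quotients with $p_g>0$.

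The criterion also applies to finite quotients, which gives two further results.

\begin{corollary}[Proposition~\ref{prop:dwork}, Proposition~\ref{prop:orb}]
The following hold.
\begin{enumerate}
\item For every $n\geq 2$, there is a smooth projective variety with trivial canonical bundle and nef diagonal which has an \'etale cover $Y\times A$, where $Y$ is a simply connected Calabi--Yau $n$-fold and $A$ is an abelian variety.
\item There is a projective threefold $X$ with quotient singularities, ample canonical class and nef diagonal such that $\chi(\cO_X)=-1$.
\end{enumerate}
\end{corollary}

We do not know whether $\chi(\cO_X)<0$ can occur for a smooth threefold with nef diagonal. For $b_2=1$ we reduce this to the existence of a single Hodge diamond (Question~\ref{ques:chi}). Nor do we settle whether a variety with nef and big diagonal has the Betti numbers of a projective space.

\section{Preliminaries}

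All varieties are complex, irreducible and projective. By a \emph{Calabi--Yau manifold} we mean a smooth projective variety $X$ with $K_X\cong\cO_X$ and $h^{i,0}(X)=0$ for $0<i<\dim X$.

\subsection{Nef cycles and finite quotients}\label{subsec:quot}

Let $M$ be a smooth projective variety. A cycle of codimension $k$ on $M$ is \emph{nef} if its intersection number with every $k$-dimensional subvariety is non-negative. This depends only on its class in $H^{2k}(M,\R)$. For cohomology classes $a,b$ on $Y$, we write $a\times b=\pr_1^*a\cup\pr_2^*b$ on $Y\times Y$. If $X$ is smooth of dimension $n$, then
\begin{equation}\label{eq:euler}
\deg\Delta_X^2=\deg c_n(X)=\sum_i(-1)^ib_i(X),
\end{equation}
so this number is non-negative whenever $\Delta_X$ is nef.

Let a finite group $G$ act on a smooth projective variety $Y$, and let $\Gamma_g\subset Y\times Y$ be the graph of $g\in G$. We put
$$
D_G:=\frac{1}{|G|}\sum_{g\in G}\Gamma_g.
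$$
Suppose that $G$ acts freely, with quotient $\pi:Y\to X$. Then $(\pi\times\pi)^*\Delta_X=|G|D_G$. Every subvariety of $X\times X$ is the image of a subvariety of $Y\times Y$ of the same dimension. Hence, by the projection formula,
\begin{equation}\label{eq:quot}
\Delta_{Y/G}\text{ is nef}\iff D_G\text{ is nef}.
\end{equation}
If the action is not free, we take (\ref{eq:quot}) as the definition. It agrees with the definition given by the rational intersection product on a quotient variety \cite[Example~8.3.12]{Ful}.

\subsection{Classes vanishing in lower dimension}

\begin{definition}
Let $X$ be a smooth projective variety of dimension $n\geq 1$. We define
$$
V(X):=\bigcap_{f:Z\to X}\ker\bigl(f^*:H^n(X,\Q)\to H^n(Z,\Q)\bigr),
$$
where $f$ runs over all morphisms from smooth projective varieties $Z$ with $\dim Z<n$.
\end{definition}

This is a sub-Hodge structure of $H^n(X,\Q)$. The next lemma is well known.

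\begin{lemma}\label{lem:V}
Let $X$ be a smooth projective variety of dimension $n\geq 1$.
\begin{enumerate}
\item $V(X)_\C$ contains $H^{n,0}(X)\oplus H^{0,n}(X)$.
\item $h\cup V(X)=0$ for every ample class $h$.
\item On each Hodge component $V(X)^{s,t}$, the Hermitian form
$$
\langle a,b\rangle_X:=(-1)^{n(n-1)/2}\,i^{s-t}\int_X a\cup\bar b
$$
is positive definite.
\item Let $p:X'\to X$ be a morphism from a smooth projective variety of dimension $n$. Then $p^*V(X)\subset V(X')$, and $\langle p^*a,p^*a\rangle_{X'}=\deg(p)\langle a,a\rangle_X$ for $a\in V(X)^{s,t}$. Here $\deg(p)=0$ if $p$ is not surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
A variety of dimension less than $n$ has no nonzero holomorphic $n$-form, which gives (1). If $j:Z\hookrightarrow X$ is a smooth very ample divisor and $a\in V(X)$, then $[Z]\cup a=j_*j^*a=0$. This gives (2). Thus $V(X)$ consists of primitive classes, and (3) follows from the Hodge--Riemann relations. The inclusion in (4) follows by composing $p$ with morphisms $Z\to X'$, and the equality is the projection formula.
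\end{proof}

In a family, $V(X)$ can be computed from the periods of a holomorphic form.

\begin{lemma}\label{lem:period}
Let $(Y_t)_{t\in B}$ be a smooth proper family of projective $n$-folds over a disc $B$, and identify all the groups $H^n(Y_t,\Q)$. Let $T\subset H^n(Y_0,\Q)$ be a subspace on which the cup product is non-degenerate. Let $\sigma:B\to T_\C$ be a holomorphic map with $\sigma(t)\in H^{n,0}(Y_t)$ for all $t$. Assume that the derivatives $\sigma^{(k)}(0)$, $k\geq 0$, together with their complex conjugates, span $T_\C$. Then $T\subset V(Y_t)$ for all but countably many $t\in B$.
\end{lemma}

\begin{proof}
For $v\in T$, consider the holomorphic function $P_v(t)=\int v\cup\sigma(t)$. If $P_v$ vanishes identically, then $v$ is orthogonal to every $\sigma^{(k)}(0)$. Being real, it is also orthogonal to their conjugates, so $v=0$. Hence the union of the zero sets of the $P_v$ with $0\neq v\in T$ is countable.

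Let $t$ lie outside this union. The complexification of $T\cap V(Y_t)$ contains $\sigma(t)$ by Lemma~\ref{lem:V}~(1). So no nonzero $v\in T$ is orthogonal to $T\cap V(Y_t)$, and therefore $T\cap V(Y_t)=T$.
\end{proof}

\section{A criterion for nefness}

In this section $Y$ is a smooth projective variety of dimension $n\geq 1$ with an action of a finite group $G$, possibly trivial. We fix a $G$-invariant ample class $h$ and put $d=\int_Yh^n$. We write $\Q[h]$ for the subring of $H^*(Y,\Q)$ generated by $h$.

Let $W\subset Y\times Y$ be a subvariety of dimension $n$. Choose a projective resolution $\widetilde W\to W$, and let $p,q:\widetilde W\to Y$ be the two projections. The \emph{degrees} of $W$ are the non-negative numbers
$$
\delta_k=\delta_k(W):=\frac1d\int_{\widetilde W}(p^*h)^{n-k}\cup(q^*h)^k\qquad(0\leq k\leq n).
$$
Note that $\delta_0=\deg(p)$ and $\delta_n=\deg(q)$. The degrees are not all zero, because $\pr_1^*h+\pr_2^*h$ is ample.

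\begin{theorem}\label{thm:weil}
Assume that $H^*(Y,\Q)^G=\Q[h]\oplus V(Y)^G$, and put $r=\dim V(Y)^G$. Then every $n$-dimensional subvariety $W\subset Y\times Y$ satisfies
\begin{equation}\label{eq:weil}
\Bigl|\deg(D_G\cdot W)-\sum_{k=0}^n\delta_k\Bigr|\leq r\sqrt{\delta_0\delta_n},
\end{equation}
and
\begin{equation}\label{eq:lower}
\deg(D_G\cdot W)\geq(n+1-r)\sqrt{\delta_0\delta_n}.
\end{equation}
\end{theorem}

\begin{proof}
The space $V(Y)^G$ is a sub-Hodge structure of $V(Y)$. Choose an orthonormal basis of each of its Hodge components for the form of Lemma~\ref{lem:V}~(3), and let $e_1,\ldots,e_r$ be the union of these bases. Then $\int_Ye_j\cup\bar e_l$ is zero for $j\neq l$ and has absolute value one for $j=l$.

Let $P=\frac1{|G|}\sum_gg^*$ be the projector onto the invariant cohomology. For all classes $a,b$ on $Y$ we have
$$
\int_{Y\times Y}[D_G]\cup(a\times b)=\int_Ya\cup P(b)=\int_YP(a)\cup P(b).
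$$
Thus $[D_G]$ lies in $H^*(Y)^G\otimes H^*(Y)^G$, where it is, up to the Koszul signs, the tensor dual to the cup product pairing. By Lemma~\ref{lem:V}~(2), the summands $\Q[h]$ and $V(Y)^G$ are orthogonal for this pairing. Hence
$$
[D_G]=\frac1d\sum_{k=0}^nh^{n-k}\times h^k+\sum_{j=1}^rc_j\,e_j\times\bar e_j
$$
with $c_j\in\C$ and $|c_j|=1$. Integrating over $W$, we get
\begin{equation}\label{eq:lef}
\deg(D_G\cdot W)=\sum_{k=0}^n\delta_k+\sum_{j=1}^rc_j\int_{\widetilde W}p^*e_j\cup\overline{q^*e_j}.
\end{equation}
By Lemma~\ref{lem:V}~(4), the classes $p^*e_j$ and $q^*e_j$ lie in the same Hodge component of $V(\widetilde W)$, and their squared norms are $\delta_0$ and $\delta_n$. By Lemma~\ref{lem:V}~(3) for $\widetilde W$, the Cauchy--Schwarz inequality applies and gives
\begin{equation}\label{eq:CS}
\Bigl|\int_{\widetilde W}p^*e_j\cup\overline{q^*e_j}\Bigr|\leq\sqrt{\delta_0\delta_n}.
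\end{equation}
This proves (\ref{eq:weil}).

The divisor classes $p^*h$ and $q^*h$ are nef. The Khovanskii--Teissier inequality \cite[Theorem~1.6.1]{Laz} therefore gives
\begin{equation}\label{eq:KT}
\delta_k^{\,n}\geq\delta_0^{\,n-k}\delta_n^{\,k}\qquad(0\leq k\leq n).
\end{equation}
Consequently
\begin{equation}\label{eq:AMGM}
\delta_k+\delta_{n-k}\geq2\sqrt{\delta_k\delta_{n-k}}\geq2\sqrt{\delta_0\delta_n}.
\end{equation}
Summing over $k$, we obtain $\sum_k\delta_k\geq(n+1)\sqrt{\delta_0\delta_n}$. Together with (\ref{eq:weil}), this proves (\ref{eq:lower}).
\end{proof}

\begin{corollary}\label{cor:crit}
Under the assumption of Theorem~\ref{thm:weil}, the diagonal of $Y/G$ is nef if $r\leq n+1$. If $G$ is trivial and $n$ is odd, then $\Delta_Y$ is nef if and only if $\deg c_n(Y)\geq0$.
\end{corollary}

\begin{proof}
The first statement follows from (\ref{eq:lower}) and (\ref{eq:quot}). If $G$ is trivial and $n$ is odd, then $\deg\Delta_Y^2=\deg c_n(Y)=n+1-r$ by (\ref{eq:euler}). This gives the second.
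\end{proof}

\begin{remark}
For even $n$ and trivial $G$, the condition $r\leq n+1$ is still necessary if $Y$ has an automorphism $\iota$ which fixes $h$ and acts by $-1$ on $V(Y)$. Indeed, the Lefschetz formula then gives $\deg(\Delta_Y\cdot\Gamma_\iota)=n+1-r$.
\end{remark}

\section{Calabi--Yau threefolds}

\subsection{Threefolds with second Betti number one}

The following is the precise form of Theorem~\ref{MT}~(1).

\begin{theorem}\label{thm:three}
Let $X$ be a smooth projective threefold with $b_2(X)=1$ which is not Fano. If $\deg c_3(X)<0$, then $\Delta_X$ is not nef. If $\deg c_3(X)\geq0$, then one of the following holds:
\begin{enumerate}
\item $X$ is Calabi--Yau and $h^{2,1}(X)=0$,
\item $X$ is Calabi--Yau and $h^{2,1}(X)=1$, or
\item $K_X$ is ample, $h^{3,0}(X)=2$ and $h^{2,1}(X)=0$.
\end{enumerate}
In the cases $(1)$ and $(3)$, $\Delta_X$ is nef. In the case $(2)$, the Kuranishi family of $X$ is parametrized by a disc, and all but countably many of its members have nef diagonal.
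\end{theorem}

\begin{proof}
The first assertion follows from (\ref{eq:euler}). Let $h$ be an ample class. Since $b_2(X)=1$, we have $h^{2,0}(X)=0$. We also have $b_1(X)=0$, because a nonzero holomorphic $1$-form $\alpha$ would give a nonzero class $[i\alpha\wedge\bar\alpha]\in H^2(X,\R)=\R h$ of square zero. Hence
$$
H^*(X,\Q)=\Q[h]\oplus H^3(X,\Q),
$$
and
$$
\deg c_3(X)=4-b_3(X),\qquad 1-h^{3,0}(X)=\chi(\cO_X)=-\tfrac1{24}K_X\cdot c_2(X).
$$

Assume that $\deg c_3(X)\geq0$, that is, $h^{3,0}+h^{2,1}\leq2$. As $X$ is not Fano, $K_X$ is numerically trivial or ample. In the first case $h^{3,0}=1$, so $K_X$ is trivial and we are in the case (1) or (2). In the second case, Yau's inequality $8K_X\cdot c_2(X)\geq3K_X^3$ \cite{Yau} gives $h^{3,0}\geq2$, and we are in the case (3).

In the cases (1) and (3), Lemma~\ref{lem:V}~(1) shows that $V(X)=H^3(X,\Q)$. Thus $\Delta_X$ is nef by Corollary~\ref{cor:crit}.

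Consider the case (2). By the Bogomolov--Tian--Todorov theorem \cite{Tian, Tod}, the base $B$ of the Kuranishi family $(X_t)_{t\in B}$ is smooth of dimension $h^1(T_X)=h^{2,1}=1$. We take $B$ to be a small disc. The fibers are K\"ahler with $h^{2,0}=0$, hence projective. Let $\sigma(t)$ be a generator of $H^{3,0}(X_t)$ depending holomorphically on $t$. By Griffiths transversality, $\sigma'(0)$ lies in $H^{3,0}(X)\oplus H^{2,1}(X)$. Its $(2,1)$-component is the contraction of $\sigma(0)$ with the Kodaira--Spencer class. This is nonzero, since contraction with $\sigma(0)$ is an isomorphism $T_X\to\Omega^2_X$. So $\sigma(0)$, $\sigma'(0)$ and their conjugates span $H^3(X,\C)$.

By Lemma~\ref{lem:period}, we have $V(X_t)=H^3(X_t,\Q)$ for all but countably many $t$. This space has dimension four, and Corollary~\ref{cor:crit} shows that $\Delta_{X_t}$ is nef for these $t$.
\end{proof}

The case (2) occurs, by a construction of V. Braun. His threefolds are free quotients of anticanonical hypersurfaces in the toric fourfold defined by the $24$-cell.

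\begin{theorem}[\cite{Br}]\label{thm:braun}
There exist projective Calabi--Yau threefolds with $h^{1,1}=h^{2,1}=1$ whose fundamental group has order $24$.
\end{theorem}

\begin{corollary}\label{cor:braun}
There exist Calabi--Yau threefolds with finite fundamental group and nef diagonal. Their tangent bundles are not nef.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:three} to the threefolds of Theorem~\ref{thm:braun}. The last statement holds because a variety with nef tangent bundle and finite fundamental group is Fano \cite{DPS}.
\end{proof}

\begin{remark}
In the case (2), the proof shows that $\Delta_X$ is nef unless $H^{3,0}(X)\oplus H^{0,3}(X)$ is defined over $\Q$. We do not know what happens for these exceptional members.
\end{remark}

\subsection{Rigidity of the diagonal}

The diagonals just obtained have self-intersection zero, like the diagonal of an abelian variety. In contrast with the latter, they do not move. To see this, we examine the case of equality in Theorem~\ref{thm:weil}.

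\begin{proposition}\label{prop:rigid}
Let $X$ be a Calabi--Yau threefold with finite fundamental group such that $h^{1,1}=h^{2,1}=1$ and $V(X)=H^3(X,\Q)$. Then there are only finitely many three-dimensional subvarieties $W\subset X\times X$ with $\deg(\Delta_X\cdot W)=0$. Every effective cycle numerically equivalent to a multiple of $\Delta_X$ is supported on their union.
\end{proposition}

\begin{proof}
The second statement follows from the first, since $\Delta_X$ is nef and $\deg\Delta_X^2=0$.

Suppose that $\deg(\Delta_X\cdot W)=0$. We use the notation of Theorem~\ref{thm:weil}, with $G$ trivial and $r=n+1=4$. By (\ref{eq:lef}), all the inequalities (\ref{eq:CS}) and (\ref{eq:AMGM}) are equalities. Equality in (\ref{eq:AMGM}) for $k=0,1$ gives $\delta_0=\delta_1=\delta_2=\delta_3$, and this number is positive. One of the $e_j$ is the class of a holomorphic $3$-form $\sigma$. Equality in (\ref{eq:CS}) then gives $p^*\sigma=c\,q^*\sigma$ with $|c|=1$.

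Let $\omega$ be the Ricci-flat K\"ahler form in the class $h$ \cite{Yau}. Since $\omega^3$ is a constant multiple of $\sigma\wedge\bar\sigma$, we have $(p^*\omega)^3=(q^*\omega)^3$ as forms. On the dense open set $U\subset\widetilde W$ where $p$ and $q$ are \'etale, let $\lambda_1,\lambda_2,\lambda_3>0$ be the eigenvalues of $q^*\omega$ with respect to $p^*\omega$. Their product is $1$, and the equality $\delta_1=\delta_0$ reads
$$
\int_U\Bigl(\frac{\lambda_1+\lambda_2+\lambda_3}{3}-1\Bigr)(p^*\omega)^3=0.
$$
The inequality of arithmetic and geometric means forces $\lambda_1=\lambda_2=\lambda_3=1$. Hence an analytic open subset of $W$ is the graph of a local holomorphic isometry of $(X,\omega)$.

Lift this local isometry to the universal cover $X'$ of $X$. The manifold $X'$ is compact and simply connected, and its K\"ahler--Einstein metric is real analytic. So the lift extends to a global isometry $\varphi$ of $X'$ \cite[Chapter~VI, Section~6]{KN}, which is holomorphic by analytic continuation. The image of the graph of $\varphi$ in $X\times X$ is an irreducible threefold having an analytic open subset in common with $W$, so it equals $W$.

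It remains to note that the isometry group of $X'$ is finite. It is a compact Lie group. By Bochner's theorem its Lie algebra consists of parallel vector fields, and these vanish because $b_1(X')=0$.
\end{proof}

\section{Varieties of general type}

\subsection{A double cover of a fake projective plane}

We recall two results on arithmetic ball quotients. Let $\mathcal D$ be a cubic division algebra over an imaginary quadratic field, with an involution of the second kind. Let $\mathbf G$ be the associated special unitary group over $\Q$, and assume that $\mathbf G(\R)\cong{\rm SU}(2,1)$. A \emph{congruence subgroup} is a subgroup of $\mathbf G(\Q)$ which contains, with finite index, the intersection of $\mathbf G(\Q)$ with a compact open subgroup of the group of finite adelic points. Such a subgroup acts cocompactly on the unit ball $\mathbb B\subset\C^2$.

\begin{theorem}[{\cite[Theorem~15.3.1]{Ro}, \cite{BR}}]\label{thm:BR}
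Let $\Pi\subset\mathbf G(\Q)$ be a torsion-free congruence subgroup. Then the smooth projective surface $\mathbb B/\Pi$ has first Betti number zero and Picard number one.
\end{theorem}

\begin{theorem}[{\cite[Section~5.9]{PY}}]\label{thm:PY}
There is a group $\mathbf G$ as above, attached to $\Q(\sqrt{-7})$ and with $\mathbf G(\Q_2)$ compact, and a torsion-free congruence subgroup $\Lambda^+\subset\mathbf G(\Q)$ contained in the maximal pro-$2$ subgroup $\mathbf G(\Q_2)^+$ of $\mathbf G(\Q_2)$, such that $\mathbb B/\Lambda^+$ is a fake projective plane.
\end{theorem}

\begin{lemma}\label{lem:S}
The fake projective plane $\mathbb B/\Lambda^+$ has an \'etale double cover $S$ of Picard number one with $q(S)=0$, $p_g(S)=1$ and $h^{1,1}(S)=2$.
\end{lemma}

\begin{proof}
Choose an open normal subgroup $U\subset\mathbf G(\Q_2)^+$ not containing $\Lambda^+$. Then $\Lambda^+/(\Lambda^+\cap U)$ is a nontrivial finite $2$-group, so it has a subgroup of index two. The preimage $\Pi\subset\Lambda^+$ of this subgroup is a torsion-free congruence subgroup. Put $S=\mathbb B/\Pi$. By Theorem~\ref{thm:BR}, $S$ has Picard number one and $q(S)=0$.

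A fake projective plane has $\chi(\cO)=1$ and Euler number $3$. So $\chi(\cO_S)=2$ and $\deg c_2(S)=6$. It follows that $p_g(S)=1$, $b_2(S)=4$ and $h^{1,1}(S)=2$.
\end{proof}

The space $V(S)$ is the orthogonal complement of the classes of curves, so it has dimension three. Corollary~\ref{cor:crit} already shows that $\Delta_S$ is nef. To treat the powers of $S$, we write the class of $\Delta_S$ in a form whose positivity is preserved under products.

\begin{lemma}\label{lem:decomp}
There are a holomorphic $2$-form $\tau$ on $S\times S$ and classes $\alpha,\beta$ in the closure of the K\"ahler cone of $S$ such that
$$
[\Delta_S]=[\tau\wedge\bar\tau]+\alpha\times\beta+\beta\times\alpha.
$$
\end{lemma}

\begin{proof}
The intersection form on $H^{1,1}(S,\R)$ has signature $(1,1)$. Let $\mathcal C$ be the component of $\{\gamma\mid\gamma^2>0\}$ containing $K_S$. Every curve on $S$ is numerically a positive multiple of $K_S$, so it has positive intersection with every element of $\mathcal C$. By \cite[Theorem~0.1]{DP}, the K\"ahler cone of a K\"ahler surface is a connected component of the set of classes having positive square and positive degree on all curves. Hence it equals $\mathcal C$. Let $\alpha,\beta$ generate the two boundary rays of $\mathcal C$, normalized so that $\alpha\cdot\beta=1$. We have $\alpha^2=\beta^2=0$.

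Let $\sigma$ be a holomorphic $2$-form on $S$ with $\int_S\sigma\wedge\bar\sigma=1$, and let $o=[\sigma\wedge\bar\sigma]$ be the class of a point. Since $S$ has no odd cohomology, the K\"unneth decomposition of the diagonal is
$$
[\Delta_S]=o\times1+1\times o+\sigma\times\bar\sigma+\bar\sigma\times\sigma+\alpha\times\beta+\beta\times\alpha.
$$
The first four terms add up to $[\tau\wedge\bar\tau]$ for $\tau=\pr_1^*\sigma+\pr_2^*\sigma$.
\end{proof}

\subsection{Examples in even dimension}

\begin{theorem}\label{thm:gt}
Let $S$ be the surface of Lemma~\ref{lem:S}. For every $m\geq1$, the variety $S^m$ has ample canonical bundle, geometric genus one and nef diagonal.
\end{theorem}

\begin{proof}
Only the last property needs a proof. Let $W\subset S^m\times S^m=(S\times S)^m$ be a subvariety of dimension $2m$, with a resolution $\widetilde W$. The class of $\Delta_{S^m}$ is the product of the $m$ pullbacks of $[\Delta_S]$. Expand this product by Lemma~\ref{lem:decomp}. Since $2$-forms commute, $\deg(\Delta_{S^m}\cdot W)$ becomes a sum of terms
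$$
\int_{\widetilde W}[\theta\wedge\bar\theta]\cup\gamma_1\cup\cdots\cup\gamma_{2m-2k}\qquad(0\leq k\leq m).
$$
Here $\theta$ is a holomorphic $2k$-form on $\widetilde W$, and each $\gamma_j$ is the pullback of $\alpha$ or $\beta$ by one of the projections $\widetilde W\to S$.

Each $\gamma_j$ is a limit of classes of semipositive $(1,1)$-forms. The form $\theta\wedge\bar\theta=i^{(2k)^2}\theta\wedge\bar\theta$ is positive, so its product with $2m-2k$ semipositive $(1,1)$-forms is a non-negative form of top degree \cite[Chapter~III, Section~1]{Dem}. Hence every term is non-negative.
\end{proof}

Passing to quotients, we obtain examples of Picard number one.

\begin{corollary}
Let $n\geq4$ be a power of two. There is a smooth projective $n$-fold $X$ with $K_X$ ample, $b_2(X)=1$ and $\Delta_X$ nef, whose Euler number is $6^{n/2}/n$. In particular, $X$ is not a fake projective space.
\end{corollary}

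\begin{proof}
Put $m=n/2$, and let $\iota$ be the covering involution of $S$. The automorphism
$$
g(x_1,\ldots,x_m)=(x_2,\ldots,x_m,\iota x_1)
$$
of $S^m$ generates a cyclic group $G$ of order $n$. Every nontrivial subgroup of $G$ contains $g^m=(\iota,\ldots,\iota)$, which has no fixed point. So $G$ acts freely, and $X=S^m/G$ is smooth with ample canonical bundle. Its Euler number is $6^m/n>n+1$.

As $S/\langle\iota\rangle$ is a fake projective plane, the invariants of $g^m$ in $H^2(S^m,\Q)$ are spanned by the $m$ pullbacks of $K_S$. These are permuted cyclically by $g$, so $b_2(X)=1$. Finally, the graph of each element of $G$ is the image of $\Delta_{S^m}$ under an automorphism of $S^m\times S^m$, so it is nef. By (\ref{eq:quot}), $\Delta_X$ is nef.
\end{proof}

\section{Finite quotients}

We now apply Corollary~\ref{cor:crit} to actions which are not free.

\subsection{Calabi--Yau factors of arbitrary dimension}

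When $G$ is abelian, the singularities of $Y/G$ can be traded for multiple fibers. This is the usual construction of isotrivial elliptic surfaces without a section; compare the example following \cite[Theorem~1.6]{LO}.

\begin{lemma}\label{lem:seifert}
Let a finite abelian group $G$ act on a smooth projective variety $Y$, and assume that $Y/G$ has nef diagonal. Embed $G$ in an abelian variety $A$, on which it acts by translations. Then $X=(Y\times A)/G$ is smooth and has nef diagonal.
\end{lemma}

\begin{proof}
The action on $Y\times A$ is free, so $X$ is smooth. The graph of a translation of $A$ is algebraically equivalent to $\Delta_A$. By (\ref{eq:quot}), it therefore suffices to show that $D_G\times\Delta_A$ is nef on $(Y\times Y)\times(A\times A)$, where $D_G$ is the cycle attached to the action on $Y$.

Let $u,v$ be the projections to $Y\times Y$ and $A\times A$, and let $W$ be a subvariety of dimension $\dim Y+\dim A$. The preimage under $v$ of a general translate of $\Delta_A$ is a general fiber of a smooth morphism to $A$, so it meets $W$ properly. Hence $W\cdot v^*\Delta_A$ is numerically equivalent to an effective cycle $Z$. We get $\deg\bigl((D_G\times\Delta_A)\cdot W\bigr)=\deg(D_G\cdot u_*Z)\geq0$.
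\end{proof}

\begin{proposition}\label{prop:dwork}
For every $n\geq2$, there is a smooth projective variety $X$ with $K_X\cong\cO_X$ and $\Delta_X$ nef which has an \'etale cover $Y\times A$, where $Y\subset\P^{n+1}$ is a smooth hypersurface of degree $n+2$ and $A$ is an abelian variety.
\end{proposition}

\begin{proof}
For $t$ in a small disc, consider the Dwork hypersurface $Y_t$ defined by
$$
F_t=x_0^{n+2}+\cdots+x_{n+1}^{n+2}-t\,x_0\cdots x_{n+1}.
$$
The group $G=\{(\zeta_j)\in\mu_{n+2}^{\,n+2}\mid\prod_j\zeta_j=1\}$ acts on $Y_t$ by scaling the coordinates. It fixes $F_t$ and the form $\Omega=\sum_j(-1)^jx_j\,dx_0\wedge\cdots\wedge\widehat{dx_j}\wedge\cdots\wedge dx_{n+1}$. Let $T$ be the $G$-invariant part of the primitive cohomology in degree $n$. By the Lefschetz theorems, $H^*(Y_t,\Q)^G=\Q[h]\oplus T$, where $h$ is the hyperplane class.

By Griffiths' description of the cohomology of a hypersurface \cite{Gr}, the primitive cohomology of $Y_0$ has a basis consisting of the classes
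$$
\Res\frac{x^a\,\Omega}{F_0^{k+1}}\qquad\Bigl(0\leq k\leq n,\quad0\leq a_j\leq n,\quad\sum_ja_j=k(n+2)\Bigr).
$$
The group $G$ acts on such a class by the character $\prod_j\zeta_j^{a_j}$. This character is trivial exactly when the $a_j$ are all congruent modulo $n+2$, that is, all equal to $k$. So $\dim T=n+1$. For $\sigma(t)=\Res(\Omega/F_t)$ we have
$$
\sigma^{(k)}(0)=k!\,\Res\frac{(x_0\cdots x_{n+1})^k\,\Omega}{F_0^{k+1}},
$$
and these classes for $0\leq k\leq n$ span $T_\C$.

By Lemma~\ref{lem:period}, we can choose $Y=Y_t$ with $T=V(Y)^G$. Corollary~\ref{cor:crit} shows that $Y/G$ has nef diagonal, and so does $X=(Y\times A)/G$ by Lemma~\ref{lem:seifert}. The holomorphic volume forms of $Y$ and $A$ are $G$-invariant, so $K_X$ is trivial.
\end{proof}

The hypersurface $Y$ itself does not have nef diagonal \cite{LO, SW}.

\subsection{The holomorphic Euler characteristic}

\begin{proposition}\label{prop:orb}
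There is a projective threefold $X$ with quotient singularities such that $K_X$ is ample, $\Delta_X$ is nef and $\chi(\cO_X)=-1$.
\end{proposition}

\begin{proof}
Let $C$ be the curve of genus two given by $y^2=x^5+1$, with $\zeta\in\mu_5$ acting by $x\mapsto\zeta x$. Then $H^1(C,\C)=\bigoplus_{k=1}^4L_k$, where $L_k$ is a line on which $\zeta$ acts by $\zeta^k$. The lines $L_1$ and $L_2$ are spanned by the holomorphic forms $dx/y$ and $x\,dx/y$, and $L_4$, $L_3$ are their conjugates.

Put $Y=C^3$ and $G_0=\{(\zeta_1,\zeta_2,\zeta_3)\in\mu_5^3\mid\zeta_1\zeta_2\zeta_3=1\}$. Let $G$ be generated by $G_0$ and the cyclic permutation of the factors, and put $X=Y/G$. No nontrivial element of $G$ fixes a divisor pointwise, so $K_X$ pulls back to $K_Y$ and is ample.

Let $o_j\in H^2(Y,\Q)$ be the pullback of the class of a point on the $j$-th factor. The K\"unneth formula gives
$$
H^*(Y,\C)^{G_0}=\C[o_1,o_2,o_3]\oplus\bigoplus_{k=1}^4L_k^{\otimes3}.
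$$
The invariants of the cyclic permutation in the first summand are spanned by the powers of $h=o_1+o_2+o_3$. As this permutation is even, it acts trivially on each $L_k^{\otimes3}$. Two of these four lines have type $(3,0)$ and two have type $(0,3)$. By Lemma~\ref{lem:V}~(1), we get $H^*(Y,\Q)^G=\Q[h]\oplus V(Y)^G$ with $\dim V(Y)^G=4$. So $\Delta_X$ is nef by Corollary~\ref{cor:crit}. Finally, $H^j(X,\cO_X)=H^j(Y,\cO_Y)^G$, which gives $\chi(\cO_X)=1-2=-1$.
\end{proof}

By Theorem~\ref{thm:three}, a smooth threefold with $b_2=1$ has nef diagonal and $\chi(\cO_X)<0$ if and only if it has the same Hodge numbers as this example.

\begin{question}\label{ques:chi}
Is there a smooth projective threefold with $b_2=1$, $h^{3,0}=2$ and $h^{2,1}=0$?
\end{question}

\end{document}
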